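# Balanced Interval Coloring in Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any $n$ intervals can be colored with $k$ colors so that, at every point of the line, the sizes of the color classes differ by at most one. Antoniadis, Hüffner, Lenzner, Moldenhauer, and Souza construct such a coloring in $O(n\log n+kn\log k)$ time. We give a deterministic $O(n\log n)$ algorithm for all $k$, and show that this is optimal in the comparison model for every $2\le k\le n/2$.

If the endpoints are already sorted, our algorithm takes $O(n\log k)$ time, and a Las Vegas algorithm takes $O(n\log\log n)$ expected time for all $k$. As a consequence, a bipartite multigraph with $m$ edges and maximum degree $\Delta$ can be $\Delta$-edge-colored in $O(m\log\log m)$ expected time. This improves the $O(m\log\Delta)$ bound of Cole, Ost, and Schirra whenever $\Delta=(\log m)^{\omega(1)}$.

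## 1 Introduction

Suppose that $n$ tasks, each occupying a known time interval, must be placed on $k$ servers, and that at no moment should one server run noticeably more tasks than another. In terms of colorings, we have a set $\mathcal I$ of $n$ closed intervals and seek a map $\chi:\mathcal I\to\{1,\dots,k\}$. Let $c_i(x)$ count the intervals of color $i$ that contain the point $x$. The coloring is *balanced* if $|c_i(x)-c_j(x)|\le1$ for all $i,j,x$.

> **Balanced Interval $k$-Coloring**
> **Instance:** A set $\mathcal I$ of $n$ intervals and an integer $k\ge2$.
> **Task:** Find a balanced $k$-coloring of $\mathcal I$.

Antoniadis et al. [2] observed that a solution always exists by a theorem of de Werra [6]. Their main theorem constructs one in $O(n\log n+kn\log k)$ time, which is superquadratic when $k$ is proportional to $n$. We know of no later improvement. This suggests three questions:

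1. Can the dependence on $k$ be removed?
2. How much time is needed once the endpoints are sorted?
3. Is the cost of sorting unavoidable?

The problem is closely tied to edge coloring. The algorithm of [2] colors the edges of a bipartite multigraph that may have $\Theta(kn)$ edges. Conversely, bipartite edge coloring is a special case of the sorted problem (Section 2.6). For that case, work by Gabow [8], Schrijver [14], and others led to the $O(m\log\Delta)$ algorithm of Cole, Ost, and Schirra [5]. To our knowledge this is still the best bound, even with randomization. The matching algorithm of Goel, Kapralov, and Khanna [9] yields $O(m\log m)$, and Assadi et al. [3] reach $O(m\log\Delta)$ for $(\Delta+1)$-coloring general simple graphs.

Several of our ingredients have precedents. Linking startpoints to endpoints and introducing virtual objects come from [2], and repeated halving along Euler tours comes from [8]. Karloff and Shmoys [11] split a graph into many parts at random, at the price of extra colors. Sampling inside well-connected pieces and then repairing the degrees is used in Eulerian sparsification [4, 10]. Motwani [12] used expansion to bound the length of augmenting paths.

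**Our Contributions.** The answers are as follows.

1. After sorting, a balanced $k$-coloring can be found deterministically in $O(n\log k)$ time. The total time is $O(n\log n)$ for every $k$ (Theorem 3).
2. After sorting, $O(n\log\log n)$ expected time suffices for every $k$ (Theorem 6). Hence bipartite edge coloring takes $O(m\log\log m)$ expected time (Corollary 7). We do not reach linear time.
3. Comparison-based algorithms need $\Omega(n\log n)$ expected time for every $2\le k\le n/2$ (Theorem 8).

We use a RAM with $\Theta(\log n)$-bit words, on which comparing two endpoints or drawing a random word takes constant time. Logarithms are binary. Our randomized algorithms always return a correct answer.

## 2 Interval Colorings

We first encode an instance as an Eulerian digraph with only $O(n)$ arcs. The deterministic algorithm uses this digraph to split the instance into two parts. The randomized algorithm uses it to split the instance into many parts at once.

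### 2.1 Shares

Startpoints and endpoints are called *events*. An instance is *sorted* if its events are listed from left to right, with startpoints first in case of ties. *Position* $x\in\{0,\dots,2n\}$ is the moment after the first $x$ events. For $J\subseteq\mathcal I$, let $f_J(x)$ be the number of intervals of $J$ that have started but not ended at position $x$, and put $f=f_{\mathcal I}$. The intervals containing any given point are exactly those active at some position.

Call $J$ a *$d$-share* of $(\mathcal I,k)$ if
$$d\lfloor f(x)/k\rfloor\le f_J(x)\le d\lceil f(x)/k\rceil\qquad\text{for all positions }x.$$
To *solve* $(\mathcal I,k)$ is to partition $\mathcal I$ into $k$ possibly empty $1$-shares. These form a balanced coloring.

The disjoint union of an $a$-share and a $b$-share is an $(a+b)$-share. If $J$ is a $d$-share, then solving $(J,d)$ splits $J$ into $d$ many $1$-shares of $(\mathcal I,k)$. An instance with $k\ge n$ is solved by using distinct colors, and $k=1$ is trivial. We therefore assume $2\le k<n$, also in recursive calls.

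We use two known results.

**Fact A** ([2, Sections 2.2 and 2.3]). *A sorted instance with $k\in\{2,3\}$ can be solved in $O(n)$ time.*

**Fact B** ([5]). *A perfect matching in a regular bipartite multigraph with $m$ edges can be found deterministically in $O(m)$ time.*

### 2.2 Reduction to Eulerian Digraphs

Digraphs may have loops and parallel arcs. An arc set $F$ is *Eulerian* if every vertex $v$ has the same in-degree and out-degree in $F$. We denote this number by $\deg_F(v)$. Connectivity is not required.

The idea is to measure $f$ against a nearby multiple of $k$, and to update that multiple only once every $\Theta(k)$ events. We can then afford $O(k)$ virtual events per update. Let $k\ge4$.

**Windows.** Cut the events into consecutive windows $W_1,\dots,W_r$ of $w=\lfloor k/4\rfloor$ events each, the last possibly shorter. Then $r=O(n/k)$. Let $q_i$ be an integer nearest to $f/k$ at the beginning of $W_i$. For a position $x$ in $W_i$, including its two boundary positions, define the *deviation* $\delta=f(x)-kq_i$.

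We have $|\delta|\le k/2$ at the beginning of a window and $|\delta|\le3k/4$ throughout. Consequently $|q_{i+1}-q_i|\le1$, and
$$\{\lfloor f(x)/k\rfloor,\lceil f(x)/k\rceil\}=\{q_i,\;q_i+\operatorname{sgn}\delta\}.\tag{1}$$
Also $q_1=q_r=0$, because $f\le k/4$ at the beginning of these two windows.

Associate with each window a walk on the integers. It first moves straight from $0$ to the initial deviation by *virtual* unit steps. It then takes an up-step for each startpoint and a down-step for each endpoint of the window, in order. Finally it returns straight to $0$ by virtual steps. The walk has fewer than $2k$ steps. At most $3k/4$ of them are *outward*, meaning that they move away from $0$.

**Knots.** Pair each outward step with the first later step that returns to the height it left. This pairs all steps, like parentheses. A pair is *open* at time $s$ if exactly one of its steps is among the first $s$ steps of the walk. These times form an interval of integers in $[1,2k)$. Exactly one of them is divisible by the highest power of two, and we call it the *center* of the pair. A *knot* consists of all pairs of one walk that have the same center.

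**Gates.** The *gate* between $W_i$ and $W_{i+1}$ consists of the final virtual steps of $W_i$ and the initial virtual steps of $W_{i+1}$.

If $q_{i+1}=q_i$, the gate has equally many up- and down-steps, at most $k/2$ of each. Otherwise the two deviations at this boundary differ by $k$ and have opposite signs. The gate then consists of $k$ down-steps if $q_{i+1}=q_i+1$, and of $k$ up-steps if $q_{i+1}=q_i-1$. Since $q_1=q_r$, these two kinds are equally frequent. Merge them arbitrarily in pairs, one of each kind, and call the results *full gates*.

**The digraph $H$.** The vertices are the knots and the gates. The arcs are as follows:

- Each interval is an arc from the knot of its startpoint to the knot of its endpoint.
- Each virtual up-step gives an arc from its knot to its gate.
- Each virtual down-step gives an arc from its gate to its knot.

Thus every step belongs to one arc, which leaves the knot of an up-step and enters the knot of a down-step. The digraph is Eulerian and has $n+O(rk)=O(n)$ arcs. Gates have degree at most $k$, and full gates have degree exactly $k$.

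The construction takes $O(n)$ time. The pairs are found with a stack. The center of $[s,s']$ is obtained from $s'$ by clearing all bits below the highest bit in which $s-1$ and $s'$ differ, and a table of size $O(k)$ provides that bit.

**Lemma 1.** *Let $F$ be an Eulerian arc set of $H$ with degree $d$ at every full gate, and let $J$ be the set of intervals in $F$. At a position $x$ in $W_i$ with deviation $\delta$, we have*
$$f_J(x)=dq_i+p\operatorname{sgn}\delta$$
*for an integer $p\ge0$ with the following properties:*

- *(a) $p\le|\delta|$.*
- *(b) If $F$ has degree at most one at every gate, then $p\le w+1$.*
- *(c) $p\le\sum_{v\in\mathcal K}\deg_F(v)$ for a set $\mathcal K$ of at most $\log k+2$ knots with $\sum_{v\in\mathcal K}\deg_H(v)\le3k/4$.*

*Proof.* Give a step the value $+1$ or $-1$, according to its direction, if its arc lies in $F$. Give it the value $0$ otherwise. Concatenate the walks and add the values up to position $x$. The real steps contribute $f_J(x)$. For $j<i$, the virtual steps between $W_j$ and $W_{j+1}$ contribute $-d(q_{j+1}-q_j)$. The sum is therefore $f_J(x)-dq_i$.

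Now evaluate the sum knot by knot. Let $\mathcal K$ be the set of knots that contain a currently open pair. All pairs of a knot are open at its center, so a knot outside $\mathcal K$ lies entirely in the past or entirely in the future. Since $F$ is Eulerian, such a knot contributes $0$. If $\delta=0$, then $\mathcal K$ is empty and we take $p=0$.

Otherwise consider $v\in\mathcal K$. The walk avoids $0$ while a pair is open, so all outward steps of $v$ have direction $\operatorname{sgn}\delta$. They all precede the other steps of $v$. Hence $v$ contributes $p_v\operatorname{sgn}\delta$ with $0\le p_v\le\deg_F(v)$. Put $p=\sum_{v\in\mathcal K}p_v$.

For (a), apply the same argument to the complement of $F$, which has degree $k-d$ at full gates. It gives $p'\ge0$ with $p+p'=|\delta|$.

For (b), note that $p$ is at most the number of outward steps of this walk whose arcs lie in $F$. At most $w$ of these are real. The virtual ones have the same direction and the same gate, so there is at most one.

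For (c), suppose that a currently open pair has as its center an odd multiple of $2^\nu$. Its open times include no multiple of $2^{\nu+1}$. The center and the current time thus lie between the same two consecutive multiples of $2^{\nu+1}$, which determines the center. So $\mathcal K$ has at most one knot for each $0\le\nu\le\log(2k)$. Finally, the degrees of all knots of the walk add up to its number of outward steps. ∎

### 2.3 Deterministic Algorithm for $k$ Colors

An even number of colors can be halved by Fact A. For an odd number, we first set aside a suitable set $P$ of intervals. This set need not be a $1$-share, and this freedom allows us to find it with a single perfect matching.

**Lemma 2.** *A sorted instance can be partitioned into a $\lfloor k/2\rfloor$-share and a $\lceil k/2\rceil$-share in $O(n)$ time.*

*Proof.* For even $k$, solve $(\mathcal I,2)$. Each class $J$ has $f_J\in\{\lfloor f/2\rfloor,\lceil f/2\rceil\}$ and is therefore a $k/2$-share. For $k=3$, use Fact A and unite two classes.

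Let $k\ge5$ be odd, and build $H$. At each knot, match the entering arcs arbitrarily with the leaving arcs. This decomposes $H$ into trails from gate to gate and closed trails that avoid the gates.

Form a bipartite multigraph with vertices $g^{\rm out}$ and $g^{\rm in}$ for each gate $g$. Add an edge $g^{\rm out}h^{\rm in}$ for each trail from $g$ to $h$. Add also $k-\deg_H(g)$ padding edges $g^{\rm out}g^{\rm in}$. This multigraph is $k$-regular and has $O(rk)=O(n)$ edges.

Find a perfect matching by Fact B, and let $F$ be the union of the selected trails. At each gate, either a padding edge is selected, or exactly one selected trail enters and one leaves. Thus $F$ is Eulerian, with degree at most one at all gates and exactly one at full gates.

Let $P$ be the set of intervals in $F$. By Lemma 1,
$$f-f_P=(k-1)q_i+(|\delta|-p)\operatorname{sgn}\delta,\qquad f+f_P=(k+1)q_i+(|\delta|+p)\operatorname{sgn}\delta.$$
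Parts (a) and (b) give
$$0\le|\delta|-p\le k-1,\qquad 0\le|\delta|+p\le\tfrac{3k}4+\tfrac k4+1=k+1.$$
By (1), the value $(f-f_P)/2$ lies between the two integer bounds that define a $\frac{k-1}2$-share. Likewise, $(f+f_P)/2$ lies between those that define a $\frac{k+1}2$-share.

Now solve $(\mathcal I\setminus P,2)$, obtaining $J_0$ and $J_1$. Then $f_{J_0}$ is $(f-f_P)/2$ rounded up or down, and $f_{J_1\cup P}$ is $(f+f_P)/2$ rounded up or down. Hence $J_0$ and $J_1\cup P$ are the required shares. ∎

**Theorem 3.** *A sorted instance can be solved deterministically in $O(n\log k)$ time. Hence, for every $k$, a balanced $k$-coloring of $n$ intervals can be found in $O(n\log n)$ time.*

*Proof.* Apply Lemma 2 and recurse on both shares, which inherit the order of the events. There are at most $\lceil\log k\rceil$ levels. The instances on one level are disjoint, so each level takes $O(n)$ time. The second claim follows because we may assume $k<n$. ∎

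### 2.4 Edge Sets with Equal Degrees

To beat $O(n\log k)$, we must perform many halvings for the price of one. The tool for this is a partition of almost all edges of a bipartite multigraph into many sets with *exactly* the same degrees. A random partition nearly achieves this, and inside an expander its errors can be repaired by a flow. Both the expanders and the flows are computed on small random samples, so their polylogarithmic overhead is absorbed.

Write $e(X,Y)$ for the number of edges between $X$ and $Y$, and $\operatorname{vol}X$ for the sum of the degrees in $X$.

**Fact C** (Saranurak and Wang [13, Theorem 1.2]). *Given a graph with $s$ edges and $\phi\in(0,1)$, a randomized algorithm running in $O(s\log^4s/\phi)$ time finds, with high probability, a vertex partition with the following properties. There are $O(\phi s\log^3s)$ edges between parts. For each part $Q$ and each $X\subseteq Q$,*
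$$e(X,Q\setminus X)\ge\phi\min\{\operatorname{vol}X,\operatorname{vol}(Q\setminus X)\},$$
*where volumes refer to the whole graph.*

This also holds for multigraphs. Subdivide every edge and restrict the resulting partition to the original vertices. The inequality for $X$ follows from that for $X$ together with the adjacent subdivision vertices in its part.

**Lemma 4.** *There is a constant $L_0$ with the following property. Let $G$ be a bipartite multigraph with $N$ vertices and $M$ edges. Let $\tau$ and $L$ be powers of two, put $Z=M+N\tau L^{30}$, and assume $L\ge\max\{L_0,\log^4(2Z)\}$. In $O(Z)$ expected time, one can find disjoint edge sets $E_1,\dots,E_\tau$ that cover all but $O(Z/L)$ edges and satisfy $\deg_{E_1}(v)=\dots=\deg_{E_\tau}(v)$ for every vertex $v$.*

*Proof.* Put $D=\tau L^{30}$. Split the vertices into copies of degree at most $D$, creating at most $2M/D$ additional vertices. It suffices to treat the new graph, and we let $N$ denote its number of vertices. Then $ND\le2Z$, and in particular $N\tau\le2^L$.

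We describe a trial that takes $O(ND)$ time and succeeds with probability at least $1/2$ if $L_0$ is large. A trial that exceeds its time bound is aborted. The output can be checked in $O(ND)$ time, so we repeat until a trial succeeds.

*Step 1: Finding expanders.* Sample each edge independently with probability $L^{-3}$. With high probability, at most $ND/L^3$ edges are sampled. While some vertex has positive degree below $D/L^4$ in the sample, delete its edges from the sample. This deletes at most $ND/L^4$ edges.

Vertices that are now isolated in the sample become singleton parts. If any edges remain, there are at least $L^{26}$ of them, and we apply Fact C to them with $\phi=L^{-2}$. This takes $O(ND)$ time. For a subset $X$ of a part $Q$, put $\langle X\rangle=\min\{|X|,|Q\setminus X|\}$. Since the sample is a subgraph of $G$,
$$e_G(X,Q\setminus X)\ge DL^{-6}\langle X\rangle.\tag{2}$$

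Only $O(ND/L^4)$ edges of the original sample join different parts. Consider any fixed partition that cuts $y\ge ND/L$ edges of $G$. By the Chernoff bound, fewer than $y/(2L^3)$ of these are sampled with probability at most $\exp(-NL^{26}/8)$. There are at most $N^N\le2^{NL}$ partitions. So with high probability, our partition cuts $O(ND/L)$ edges of $G$. Discard them.

*Step 2: Coloring at random.* Give each remaining edge an independent uniform color from $\{1,\dots,\tau\}$. Independently, declare it *spare* with probability $L^{-7}$, *loose* with probability $L^{-7}$, and *fixed* otherwise. Initially, $E_i$ consists of the loose and fixed edges of color $i$. Let $A_i$ be the digraph formed by the spare edges of color $i$, directed from left to right, and the loose edges of color $i$, directed from right to left.

The expected degree of $v$ in $E_i$ is $\mu_v=(1-L^{-7})\deg(v)/\tau\le L^{30}$. In each part, the $\mu_v$ have the same sum on the left as on the right. On each side of each part, round the prefix sums of the $\mu_v$ down and take consecutive differences. This gives integer *targets* $g_v$ with $|g_v-\mu_v|<1$, whose sums on the two sides of each part again agree.

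With high probability, the following hold for all colors $i$:

- (i) $|\deg_{E_i}(v)-g_v|\le L^{16}$ for every vertex $v$.
- (ii) Every vertex is incident with at most $4L^{23}$ arcs of $A_i$.
- (iii) At least $L^{17}\langle X\rangle/2$ arcs of $A_i$ leave $X$, for every subset $X$ of a part.

Indeed, by Chernoff bounds, (i) and (ii) fail for a given pair $(i,v)$ with probability $\exp(-\Omega(L^2))$, and there are at most $2^L$ pairs. For (iii), each edge counted in (2) independently becomes an arc of $A_i$ leaving $X$ with probability $L^{-7}/\tau$. If $\langle X\rangle=z\ge1$, the expected number of such arcs is at least $L^{17}z$. The failure probability is then at most $\exp(-L^{17}z/8)$, and there are at most $2\tau N^z$ such pairs $(i,X)$.

*Step 3: Repairing the degrees.* Fix $i$. Put $b_v=g_v-\deg_{E_i}(v)$ for left vertices and $b_v=\deg_{E_i}(v)-g_v$ for right vertices. These numbers sum to zero on each part. We seek a $0$–$1$ flow in $A_i$ with net outflow $b_v$ at every $v$. Given such a flow, add to $E_i$ the spare edges that carry flow, and remove the loose edges that carry flow. Every vertex $v$ then has degree exactly $g_v$.

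Join a source to the vertices with $b_v>0$, and join the vertices with $b_v<0$ to a sink, using capacities $|b_v|$. Run Dinic's algorithm [7]. At any moment, the net outflows in $A_i$ have absolute value at most $L^{16}$ and sum to zero on each part $Q$. The net flow leaving $X\subseteq Q$ is thus at most $L^{16}\langle X\rangle$. By (iii), at least $L^{17}\langle X\rangle/4$ residual arcs lead from $X$ to $Q\setminus X$. The same holds in the opposite direction.

By (ii), a residual out-ball or in-ball with at most $|Q|/2$ vertices therefore grows by a factor of at least $1+L^{-6}/16$ when its radius increases by one. So any vertex of $Q$ reaches any other by a residual path of length $O(L^6\log N)=O(L^7)$.

If some requirement in $Q$ is unmet, then $Q$ has both an unsaturated source arc and an unsaturated sink arc. There is then an augmenting path of length $O(L^7)$. Each phase of Dinic's algorithm increases the length of a shortest augmenting path, so all requirements are met after $O(L^7)$ phases.

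All inner arcs have unit capacity, so a phase takes time linear in the size of the network. This is $O(NL^{23})$ by (ii). The total over all colors is $O(\tau NL^{30})=O(ND)$.

An uncovered edge was either discarded in Step 1 or lies in some $A_i$. There are $O(ND/L+\tau NL^{23})=O(Z/L)$ such edges. ∎

### 2.5 Randomized Algorithm for $k$ Colors

We now split an Eulerian digraph into many equal parts by repeated halving. Lemma 4 decides many halvings in advance for arcs whose ends both have large degree. Vertices of small degree need explicit work, but after $O(\log\log m)$ halvings they have degree at most one and can be bypassed.

**Lemma 5.** *Let $H$ be an Eulerian digraph with $m$ arcs and no isolated vertices, and let $t=2^T\le m$. In $O(m\log\log m)$ expected time, the arcs can be partitioned into $t$ Eulerian sets, each having degree $\lfloor\deg_H(v)/t\rfloor$ or $\lceil\deg_H(v)/t\rceil$ at every vertex $v$.*

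*Proof.* At stage $\ell=0,\dots,T$, every arc has an $\ell$-bit label. Passing to the next stage appends one bit. We maintain the invariant that each label class is Eulerian, and that its degree at $v$ is $\deg_H(v)/2^\ell$ rounded up or down. Let $L$ be the least power of two with $L\ge\max\{L_0,\log^4(4m)\}$, and put $\rho=31\log L=O(\log\log m)$.

*Strands and ports.* Put $a(v)=\lceil\log\deg_H(v)\rceil$. Call $v$ *alive* at stages $\ell<a(v)$ and *dead* from then on. A dead vertex has degree at most one in each class. Each class therefore decomposes into cycles of dead vertices and *strands*, which are trails between living vertices whose inner vertices are dead.

We pad the labels of these cycles with zeros and set them aside. All arcs of a strand will receive the same next bit. This preserves the invariant at dead vertices.

When vertices die, the strands meeting there are concatenated. We record concatenations in a forest whose leaves are the arcs and whose inner nodes have at least two children. Labels are kept at the roots and passed down at the end. At most $2m$ strands are ever created.

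A *port* consists of a living vertex, a current label, and a direction (in or out). Each strand joins an out-port to an in-port. The number of ports over all stages is at most $\sum_v2\cdot2^{a(v)}\le4m$. We can thus index arrays by ports, and all concatenations take $O(m)$ time in total.

*Sleeping strands.* Consider a strand from $u$ to $v$ that is created at stage $\ell<T$. Its *expiry* is $a=\min\{a(u),a(v),T\}$. It must receive bits $\ell+1,\dots,a$, after which it is concatenated or finished.

If $a-\rho>\ell$, collect all strands with these values of $\ell$ and $a$ in a *batch*. The batch is a bipartite multigraph on the stage-$\ell$ ports of the vertices of degree greater than $2^{a-1}$. There are $N\le4m2^{\ell-a}$ such ports. Apply Lemma 4 to the batch with $\tau=2^{a-\rho-\ell}$. We have
$$N\tau L^{30}\le4m2^{-\rho}L^{30}=4m/L.$$
A batch has at most $m$ strands, so $Z\le2m$ and the hypothesis on $L$ holds.

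The strands in $E_i$ receive the binary digits of $i-1$ as their bits $\ell+1,\dots,a-\rho$. They *sleep*, and are not touched, until stage $a-\rho$. All other strands are *awake*. Since the $E_i$ have equal degrees, exactly half of the sleeping strands at any port, at any stage, have next bit $0$.

*Awake strands.* Here we use the two-color argument of [2]. The in-port and the out-port for a given vertex and label hold equally many strands, and each holds an even number of sleeping ones. Their numbers of awake strands thus have the same parity.

At each port, pair the ends of the awake strands and require *different* next bits within each pair. If one end is left over at each of the two ports, require *equal* next bits for these two. Every awake strand has one requirement at each end, so the requirements form cycles.

Along such a cycle, a "different" requirement reverses the direction in which strands are traversed, and an "equal" requirement preserves it. Each cycle therefore has an even number of "different" requirements, and one traversal satisfies them all. Every port is now split as evenly as possible, with the same split at corresponding in- and out-ports. This preserves the invariant. The time is linear in the number of ports and awake strands.

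*Running time.* There are at most $T^2\le L$ batches, and each strand joins at most one. The values $Z$ therefore sum to at most $2m+L\cdot4m/L=6m$. All calls to Lemma 4 take $O(m)$ expected time and leave $O(m/L)$ strands uncovered. These strands are awake for at most $T\le L$ stages each. Every other strand is awake for at most $\rho$ stages. The total is $O(m\rho)$. ∎

**Theorem 6.** *For every $k$, a sorted instance can be solved in $O(n\log\log n)$ expected time.*

*Proof.* First let $k$ be a power of two, and let $d$ be the least power of two with $d\ge4(\log k+2)$. If $d\ge k$, then $k$ is bounded by a constant and Theorem 3 suffices.

Otherwise build the digraph $H$ of Section 2.2, drop its isolated vertices, and apply Lemma 5 with $t=k/d$. Each resulting arc set has degree exactly $d$ at every full gate. By Lemma 1(c), it satisfies
$$p\le\frac{3k}{4t}+\log k+2\le\frac{3d}4+\frac d4=d$$
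at every position. By (1), its intervals form a $d$-share. We solve these $t$ disjoint shares by Theorem 3, in $O(n\log d)=O(n\log\log n)$ total time.

For general $k$, we use a padding device familiar from edge coloring (see [8, 14]). Split $\mathcal I$ by Lemma 2 into a $k_1$-share $J_1$ and a $k_2$-share $J_2$, named so that $|J_1|\le n/2$. Solve $(J_1,k_1)$ recursively.

Let $\kappa$ be the largest power of two with $\kappa\le k$. Then $\kappa\ge\lceil k/2\rceil$, so $0\le\kappa-k_2\le k_1$. Move $\kappa-k_2$ of the $1$-shares just found into $J_2$. The result is a $\kappa$-share, which we solve by the first case. Together with the $1$-shares that were not moved, this solves $(\mathcal I,k)$.

There is one recursive call, on at most half of the intervals. The expected times thus form a geometric series with sum $O(n\log\log n)$. ∎

### 2.6 Bipartite Edge Coloring

**Corollary 7.** *A bipartite multigraph with $m$ edges and maximum degree $\Delta$ can be properly edge-colored with $\Delta$ colors in $O(m\log\log m)$ expected time.*

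*Proof.* By merging vertices of small degree on the same side and adding edges, we reduce in linear time to a $\Delta$-regular multigraph with $O(m)$ edges (see [1]). Let its sides be $u_1,\dots,u_N$ and $v_1,\dots,v_N$. Represent each edge $u_iv_j$ by the interval $[i,N+j]$. Sort the events by bucket sort, and apply Theorem 6 with $k=\Delta$.

For $0\le i\le N$, the point $i$ lies in exactly $i\Delta$ intervals, so every color occurs there exactly $i$ times. Comparing the points $i-1$ and $i$ shows that every color occurs exactly once at $u_i$. The same argument from the right applies to $v_j$. ∎

## 3 Hardness of Unsorted Instances

We now show that the total running time in Theorem 3 cannot be improved by comparison-based algorithms.

**Theorem 8.** *Let $2\le k\le n/2$. Consider a possibly randomized algorithm that accesses endpoints only by comparing them and always returns a balanced $k$-coloring. On some input of $n$ intervals, it makes $\Omega(n\log n)$ comparisons in expectation.*

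*Proof.* By fixing the random choices, it suffices to bound the average depth of a ternary decision tree on a family of inputs. If the family has $A$ members and at most $B$ of them reach any one leaf, the average depth is at least $\log_3(A/B)$.

For $k\le\sqrt n$, take $n$ distinct one-point intervals in all $A=n!$ orders. The comparisons leading to a leaf define a partial order on the points. Suppose that two points with the same output color are incomparable in this order. Then the leaf is also reached by an input in which these two points coincide and no other point lies there. On that input the imbalance is two, a contradiction.

Each color class is therefore totally ordered at the leaf. A member of the family reaching the leaf is determined by its sequence of colors from left to right. Thus $B\le k^n$, and $\log(A/B)=\Omega(n\log n)$.

For $k>\sqrt n$, associate with a permutation $\pi$ of $\{1,\dots,k\}$ the $2k$ intervals
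$$[0,2i-1]\quad\text{and}\quad[2\pi(i),2k],\qquad i=1,\dots,k.$$
Each of the points $0,2,\dots,2k$ lies in exactly $k$ intervals, so every color occurs there once. Hence the intervals starting at $0$ have distinct colors, and the interval starting at $2j$ has the color of $[0,2j-1]$. The coloring thus determines $\pi$.

Place $\lfloor n/(2k)\rfloor$ such groups far apart, each with its own permutation, and add fixed isolated intervals to reach a total of $n$. Then $A=(k!)^{\lfloor n/(2k)\rfloor}$ and $B=1$. This gives $\log(A/B)=\Omega(n\log k)=\Omega(n\log n)$. ∎

## 4 Open Questions

- Can sorted instances be solved in $O(n)$ time for all $k$? Our bound exceeds this by a factor of $\min\{\log k,\log\log n\}$. By Section 2.6, a positive answer would give linear-time bipartite edge coloring. Our method stops short because Lemma 4 needs polylogarithmic degree in each of its edge sets.
- Can the bound of Theorem 6 be achieved deterministically?
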